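\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb R^N}
\newcommand{\Rreg}{\mathbb R^N_{\rm reg}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Transplantation for the Dunkl transform]{Transplantation and polyhedral inversion for the Dunkl transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the transplantation theorem in weighted $L^p$ spaces, $1<p<\infty$, for the Dunkl transforms of an arbitrary root system. We also find the exact range of $p$ in which polyhedral partial integrals converge in norm, prove a Carleson--Hunt theorem for them, and show that the Calogero--Moser wave operators are bounded on $L^p$.
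\end{abstract}

\maketitle

\section{Introduction and statements of results}

Let $R$ be a normalized root system in $\RN$ with reflection group $G$. For a multiplicity function $k\geq0$, let $\cF_k$ be the Dunkl transform and $dw=w_k(x)\,dx$ its Plancherel measure (see Section~\ref{sec:prelim}). The operator
$$\cU_kf=w_k^{1/2}\,\cF_k(w_k^{-1/2}f)$$
is unitary on $L^2=L^2(dx)$, and $\cU_0$ is the Fourier transform. For a function $m$ on $\RN$ and a second multiplicity function $k'\geq 0$ put
$$m(D_k)=\cU_k^{-1}m\,\cU_k,\qquad \cT_{k,k'}=\cU_k^{-1}\cU_{k'}.$$
Then $m(D_k)\cT_{k,k'}=\cT_{k,k'}m(D_{k'})$ for every $m$. The transplantation problem asks whether $\cT_{k,k'}$ is bounded on $L^p$ for $p\neq2$.

For a vector $n\neq0$, let $A_p(n)$ be the class of weights $v$ on $\RN$ whose restrictions to almost all lines parallel to $n$ satisfy the Muckenhoupt $A_p$ condition with a common constant. We write $L^p(v)=L^p(v\,dx)$. Operators on this space are initially defined on $L^2\cap L^p(v)$.

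\begin{theorem}\label{teo:trans}
Let $k,k'\geq0$ and $1<p<\infty$. If $v$ is a $G$-invariant weight which belongs to $A_p(\alpha)$ for every $\alpha\in R$, then $\cT_{k,k'}$ is an isomorphism of $L^p(v)$. In particular, for $m\in L^\infty$, the operator $m(D_k)$ is bounded on $L^p(v)$ if and only if the Fourier multiplier $m(D_0)$ is.
\end{theorem}

By an \emph{arrangement} we mean a finite set $\cA$ of non-constant real affine functions on $\RN$ whose gradients span $\RN$, such that $\ell\circ\sigma\in\cA$ for $\ell\in\cA$ and $\sigma\in G$. If no $\ell\in\cA$ vanishes at $\xi$, set
$$|\eta|_\xi=\max_{\ell\in\cA}\frac{|\ip{\nabla\ell}{\eta}|}{|\ell(\xi)|},\qquad \eta\in\RN.$$
The next result is a multiplier theorem of Marcinkiewicz type.

\begin{theorem}\label{teo:marc}
Let $\cA$ be an arrangement. Assume that $m$ is smooth off the hyperplanes $\{\ell=0\}$, $\ell\in\cA$, and satisfies there
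\begin{equation}\label{eq:marc}
|\partial_{\eta_1}\cdots\partial_{\eta_j}m(\xi)|\leq|\eta_1|_\xi\cdots|\eta_j|_\xi,\qquad 0\leq j\leq N+1,\quad \eta_i\in\RN.
\end{equation}
If $1<p<\infty$ and $v$ is a $G$-invariant weight which belongs to $A_p(\nabla\ell)$ for every $\ell\in\cA$, then $m(D_k)$ is bounded on $L^p(v)$. The bound is independent of $m$, and depends on $\cA$ only through its cardinality and the gradients $\nabla \ell$.
\end{theorem}

Let $P\subset\RN$ be a compact convex polytope with the origin in its interior, and let
$$S_tf=\cF_k^{-1}(\one_{tP}\,\cF_kf),\qquad t>0,$$
be the partial integrals of the inversion formula. Put
$$\gamma=\sum_{\alpha\in R_+}k(\alpha),\qquad \gamma(n)=\sum_{\alpha\in R_+,\ \ip{\alpha}{n}\neq0}k(\alpha),$$
and let $\gamma_P$ be the maximum of $\gamma(n)$ over the normals $n$ to the facets of $P$. Thus $\gamma_P\leq\gamma$, with equality if some facet normal is orthogonal to no root.

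\begin{theorem}\label{teo:poly}
Let $1<p<\infty$.

{\rm (a)} The operator $S_1$ is bounded on $L^p(dw)$ if and only if
\begin{equation}\label{eq:range}
\Big|\frac1p-\frac12\Big|<\frac1{4\gamma_P+2}.
\end{equation}
In this case $S_tf\to f$ in $L^p(dw)$ as $t\to\infty$, for every $f\in L^p(dw)$.

{\rm (b)} If $|1/p-1/2|<1/(4\gamma+2)$, then $S_tf\to f$ almost everywhere as $t\to\infty$, for every $f\in L^p(dw)$.
\end{theorem}

Away from the reflecting hyperplanes the self-adjoint operator $H_k=\|D_k\|^2$ acts by
$$H_kf(x)=-\Delta f(x)+\sum_{\alpha\in R_+}\frac{2k(\alpha)}{\ip{\alpha}{x}^2}\big(k(\alpha)f(x)-f(\sigma_\alpha x)\big)$$
(see \cite{Roesler}). For $R=A_{N-1}$ and symmetric $f$ this is the Calogero--Moser Hamiltonian $-\Delta+\sum_{i<j}2k(k-1)(x_i-x_j)^{-2}$ of $N$ particles on a line.

\begin{corollary}\label{coro:wave}
Let $p$ and $v$ be as in Theorem~\ref{teo:trans}. The operators $e^{itH_k}e^{-itH_0}$, $t\in\mathbb R$, are uniformly bounded on $L^p(v)$. As $t\to\pm\infty$ they converge strongly on $L^p(v)$ to the wave operators $e^{\pm i\pi\gamma/2}\cT_{k,0}$.
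\end{corollary}

In dimension one Theorem~\ref{teo:trans} amounts to Guy's transplantation theorem for the Hankel transform \cite{Guy} and its weighted extensions \cite{NS06}. Nowak and Stempak \cite{NS08} carried it over to the Dunkl transform on the line, and the case $G=\mathbb Z_2^N$ follows by separation of variables. The exponents $p=1,\infty$ must be excluded, since for $N=1$ the operator $\cT_{1,0}$ acts on even functions as the Hilbert transform, up to signs. The one-dimensional forms of Theorem~\ref{teo:poly} are due to Herz \cite{Herz}, Kanjin \cite{Kanjin}, Prestini \cite{Prestini}, and El Kamel and Yacoub \cite{EY}. The closest result in higher rank concerns central functions on compact Lie groups \cite{Stanton}, where the Weyl character formula is available. For general $R$ and $k$, the multiplier theorems known to us are of H\"ormander type (see \cite{DH19}, and \cite{CLWW} for the recent improvement of the smoothness). They do not allow singularities along hyperplanes when $N\geq2$. For $L^p$ bounds of two-body wave operators see \cite{Yajima}, and \cite{MSZ} for the inverse square potential. As far as we know, none of the results above was available for an irreducible root system of rank at least two and a general multiplicity.

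Our starting point is the treatment of Littlewood--Paley square functions by Dziuba\'nski and Hejna \cite{DH22}. They obtain pointwise bounds for non-radial kernels from $L^2$ bounds, by inserting Bessel potentials and applying the Cauchy--Schwarz inequality. They then derive upper bounds for square functions by a vector valued argument which uses both the Euclidean distance and the distance of orbits, and lower bounds by duality. We carry out this scheme for a multiparameter square function, whose frequency cells have unbounded eccentricity. Two new steps are needed. First, we centre the Bessel weight at an orbit of frequencies and use the Dunkl transform of an isotropy subgroup. By induction on the rank, this gives a bound which is insensitive to the shape of the cell (Section~\ref{sec:uniform}). Second, in place of the Calder\'on--Zygmund decomposition, we prove that the Dunkl and the Euclidean frequency decompositions are almost orthogonal to each other (Section~\ref{sec:L2}).

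\section{Preliminaries and notation}\label{sec:prelim}

The facts recalled here without a reference can be found in \cite{Dunkl}, \cite{deJeu}, and \cite{Roesler}. Roots satisfy $\|\alpha\|^2=2$, so the reflection in the \emph{wall} $\alpha^\perp$ is $\sigma_\alpha x=x-\ip{\alpha}{x}\alpha$. We allow $R=\emptyset$. We fix a positive subsystem $R_+$, denote the complement of the walls by $\Rreg$, and put $d(x,y)=\min_{\sigma\in G}\|x-\sigma y\|$. A multiplicity function is a $G$-invariant function $k:R\to[0,\infty)$. Set
$$w_k(x)=\prod_{\alpha\in R_+}|\ip{\alpha}{x}|^{2k(\alpha)},\qquad c_k=\int e^{-\|x\|^2/2}\,dw(x).$$
The Dunkl operators are
$$T_\eta f(x)=\partial_\eta f(x)+\sum_{\alpha\in R_+}k(\alpha)\ip{\alpha}{\eta}\frac{f(x)-f(\sigma_\alpha x)}{\ip{\alpha}{x}},\qquad T_j=T_{e_j}.$$
The Dunkl kernel $E_k$ is the entire function with $T_\eta E_k(\cdot,y)=\ip{\eta}{y}E_k(\cdot,y)$ and $E_k(0,y)=1$. It is symmetric, $E_k(\lambda x,y)=E_k(x,\lambda y)$ for $\lambda\in\mathbb C$, and $E_k(\sigma x,\sigma y)=E_k(x,y)$ for $\sigma\in G$. The transform
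$$\cF_kf(\xi)=c_k^{-1}\int E_k(x,-i\xi)f(x)\,dw(x)$$
is unitary on $L^2(dw)$ and is a homeomorphism of the Schwartz space. Moreover, $\cF_k(T_jf)=i\xi_j\cF_kf$.

The integral kernel of $\cU_k^{-1}$ is the symmetric function
$$\Psi_k(x,\xi)=c_k^{-1}w_k(x)^{1/2}w_k(\xi)^{1/2}E_k(x,i\xi),$$
and that of $\cU_k$ is its complex conjugate. If $V$ is the span of $R$, then $\Psi_k$ is the tensor product of the corresponding kernel on $V$ and the Fourier kernel on $V^\perp$. The equation for $E_k$ gives, for $\xi\in\Rreg$,
\begin{equation}\label{eq:system}
\partial_{\eta,\xi}\Psi_k(x,\xi)=i\ip{\eta}{x}\Psi_k(x,\xi)+\sum_{\alpha\in R_+}k(\alpha)\frac{\ip{\alpha}{\eta}}{\ip{\alpha}{\xi}}\Psi_k(x,\sigma_\alpha\xi).
\end{equation}
Here $\Psi_k(x,\sigma_\alpha\xi)=\Psi_k(\sigma_\alpha x,\xi)$, and the same equation holds with the roles of $x$ and $\xi$ exchanged. If $F\in L^2$ and $\cU_kF$ has compact support, or if $F\in C_c^\infty(\Rreg)$, then $F$ is smooth on $\Rreg$ and there
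\begin{equation}\label{eq:D}
\ip{n}{D_k}F(x)=-i\partial_nF(x)+i\sum_{\alpha\in R_+}k(\alpha)\frac{\ip{\alpha}{n}}{\ip{\alpha}{x}}F(\sigma_\alpha x).
\end{equation}

The Dunkl heat kernel is
\begin{equation}\label{eq:heat}
\begin{split}
h_t(x,y)&=c_k^{-2}\int e^{-t\|\xi\|^2}E_k(x,i\xi)\overline{E_k(y,i\xi)}\,dw(\xi)\\
&=c_k^{-1}(2t)^{-\gamma-N/2}e^{-(\|x\|^2+\|y\|^2)/(4t)}E_k\big(x/(2t),y\big).
\end{split}
\end{equation}
By \cite[Theorem 4.1]{ADH}, $h_1(\xi,\xi)\leq Cw(B(\xi,1))^{-1}$. Since $w(B(\xi,1))\geq c\,w_k(\xi)$, it follows that
\begin{equation}\label{eq:L2E}
w_k(\xi)\int_{B(0,2)}|E_k(y,i\xi)|^2\,dw(y)\leq C,\qquad \xi\in\RN.
\end{equation}

We shall use the following results on a weight $v\in A_p(\mathbb R)$, $1<p<\infty$. All the constants depend on $v$ only through its $A_p$ constant.
\begin{enumerate}
\item[(W1)] $v^{1-p'}\in A_{p'}$, and $v^s\in A_q$ for $(s,q)$ close to $(1,p)$ \cite[Chapter 7]{Duo}.
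\item[(W2)] The Hardy--Littlewood maximal operator is bounded on $L^p(v;\ell^2)$ \cite{AJ}.
\item[(W3)] Fourier multipliers with $|m(s)|+|sm'(s)|\leq1$ for $s\neq0$ are uniformly bounded on $L^p(v)$ \cite{Kurtz}.
\item[(W4)] The Carleson operator $f\mapsto\sup_t|\one_{(-\infty,t]}(D_0)f|$ is bounded on $L^p(v)$ \cite{HY}, \cite{GMS}.
\end{enumerate}
By Fubini's theorem they apply in the direction $n$ to weights in $A_p(n)$.

Multiplication by $w_k^{1/2}$ maps $L^p(dw)$ isometrically onto $L^p(w_k^{1-p/2})$ and transforms $S_t$ into $\one_{tP}(D_k)$. This explains the role of the next lemma.

\begin{lemma}\label{lem:weight}
If $|1/p-1/2|<1/(4\gamma(n)+2)$, then $w_k^{1-p/2}\in A_p(n)$.
\end{lemma}

\begin{proof}
The assumption is equivalent to $-1<\mu<p-1$, where $\mu=(2-p)\gamma(n)$, that is, to $|s|^\mu\in A_p(\mathbb R)$. Consider a line parallel to $n$ which lies in no wall. If $\gamma(n)=0$, the weight is constant on it. Otherwise it is a constant multiple of $\prod_\alpha(|s-s_\alpha|^\mu)^{k(\alpha)/\gamma(n)}$, where $\alpha$ runs over the positive roots not orthogonal to $n$. The exponents $k(\alpha)/\gamma(n)$ add up to one, so H\"older's inequality bounds the $A_p$ constant by that of $|s|^\mu$.
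\end{proof}

\section{Vector valued approach to multiparameter square functions}\label{sec:vector}

\subsection{Cells and maximal functions}
Fix an arrangement $\cA$. No constant below depends on the constant terms of the functions $\ell\in\cA$. Let $\Theta$ be the set of families $\theta=(\theta_\ell)_{\ell\in\cA}$ with $\theta_\ell\in\{\pm2^j:j\in\mathbb Z\}$. For $\theta\in\Theta$ and $\Lambda\geq2$ define the cell
$$Q_\theta(\Lambda)=\{\xi\in\RN:\ \Lambda^{-1}\leq\ell(\xi)/\theta_\ell\leq\Lambda\ \text{ for all }\ell\in\cA\},$$
which may be empty, and the pair of dual norms
$$|\eta|_\theta=\max_{\ell\in\cA}\frac{|\ip{\nabla\ell}{\eta}|}{|\theta_\ell|},\qquad \|x\|_\theta=\max_{|\eta|_\theta\leq1}\ip{x}{\eta}.$$
The counterpart of the distance of orbits is
$$d_\theta(x,y)=\min_{\sigma,\tau\in G}\|\sigma x-\tau y\|_\theta.$$

The unit ball $B_\theta$ of $\|\cdot\|_\theta$ is the convex hull of the vectors $\pm\nabla\ell/\theta_\ell$. Choose among them $b_1,\dots,b_N$ with maximal $|\det(b_1,\dots,b_N)|$, and let $\Pi_\theta=\{\sum_j s_jb_j:|s_j|\leq1\}$. Cramer's rule gives $B_\theta\subset\Pi_\theta\subset NB_\theta$. Also $|Q_\theta(\Lambda)|\leq(2\Lambda)^N|\det(b_1,\dots,b_N)|^{-1}$, so
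\begin{equation}\label{eq:volume}
|Q_\theta(\Lambda)|\leq(4\Lambda)^N|B_\theta|^{-1}.
\end{equation}

Let $\cM_0f(x)$ be the supremum of the averages of $|f|$ over parallelepipeds centred at $x$ whose edges are parallel to gradients of elements of $\cA$. Put
$$\cM f(x)=\sum_{\sigma,\tau\in G}\cM_0(f\circ\tau)(\sigma x).$$
Splitting the integral according to the dyadic dilates of $\Pi_\theta$, we see that
\begin{equation}\label{eq:domination}
|B_\theta|^{-1}\int(1+d_\theta(x,y))^{-N-1}|f(y)|\,dy\leq C\cM f(x).
\end{equation}
Denote by $A_p(\cA)$ the class of $G$-invariant weights which belong to $A_p(\nabla\ell)$ for all $\ell\in\cA$. The operator $\cM_0$ is dominated by a finite sum of compositions of one-dimensional maximal operators in the directions $\nabla\ell$. Hence, by (W2),
\begin{equation}\label{eq:FS}
\|(\cM f_j)_j\|_{L^p(v;\ell^2)}\leq C\|(f_j)_j\|_{L^p(v;\ell^2)},\qquad v\in A_p(\cA).
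\end{equation}

\subsection{Square functions}
Fix a real $\varphi\in C_c^\infty((1/2,2))$ with $\sum_{j\in\mathbb Z}\varphi(2^{-j}s)^2=1$ for $s>0$. The functions $\varphi_\theta(\xi)=\prod_{\ell\in\cA}\varphi(\ell(\xi)/\theta_\ell)$ satisfy $\sum_\theta\varphi_\theta^2=1$ almost everywhere. Define
$$\mathfrak g_kf=\Big(\sum_{\theta\in\Theta}|\varphi_\theta(D_k)f|^2\Big)^{1/2},\qquad \rho(\theta,\theta')=\max_{\ell\in\cA}\big|\log_2|\theta_\ell/\theta'_\ell|\big|.$$
The proof of the following criterion interpolates between decay in $L^2$ and a crude bound in $L^q$, as in Duoandikoetxea and Rubio de Francia \cite{DR}.

\begin{proposition}\label{prop:criterion}
Assume that there are $C,\varepsilon>0$ such that for all $\theta,\theta'\in\Theta$ and $f\in L^2$,
\begin{gather}
|\varphi_\theta(D_k)f|+|\varphi_\theta(D_0)f|\leq C\cM f,\label{eq:hyp1}\\
\|\varphi_\theta(D_k)\varphi_{\theta'}(D_0)\|_{L^2\to L^2}\leq C2^{-\varepsilon\rho(\theta,\theta')}.\label{eq:hyp2}
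\end{gather}
Then for $1<p<\infty$ and $v\in A_p(\cA)$ there is $C'>0$ such that
\begin{equation}\label{eq:LP}
C'^{-1}\|f\|_{L^p(v)}\leq\|\mathfrak g_kf\|_{L^p(v)}\leq C'\|f\|_{L^p(v)}\quad\text{for all }f\in L^2.
\end{equation}
\end{proposition}

\begin{proof}
For every choice of signs $\epsilon_{\ell,s}$, $s\in\{\pm2^j:j\in\mathbb Z\}$, the Fourier multiplier with symbol $\prod_\ell\sum_s\epsilon_{\ell,s}\varphi(\ell(\xi)/s)$ is a composition of operators as in (W3), each conjugated by a modulation. Khintchine's inequality, applied once for each $\ell$, therefore gives
\begin{equation}\label{eq:LP0}
\|\mathfrak g_0f\|_{L^p(v)}\leq C\|f\|_{L^p(v)}.
\end{equation}

For $j=0,1,\dots$ let $\mathbf T_j$ act on families $\mathbf f=(f_{\theta'})_{\theta'\in\Theta}$ by
$$(\mathbf T_j\mathbf f)_\theta=\sum_{\theta':\ \rho(\theta,\theta')=j}\varphi_\theta(D_k)\varphi_{\theta'}(D_0)f_{\theta'}.$$
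Each row and each column of this matrix has at most $\nu_j=(4j+2)^{\#\cA}$ nonzero entries. By \eqref{eq:hyp2}, its norm on $L^2(dx;\ell^2)$ is at most $C\nu_j2^{-\varepsilon j}$. By \eqref{eq:hyp1},
$$\sum_\theta|(\mathbf T_j\mathbf f)_\theta|^2\leq C\nu_j^2\sum_{\theta'}(\cM\cM f_{\theta'})^2.$$
Take $0<\vartheta<1$ and define $q$ and $s$ by $1/p=(1-\vartheta)/2+\vartheta/q$ and $s=q/(p\vartheta)$. If $\vartheta$ is close to $1$, then $v^s\in A_q(\cA)$ by (W1). So the norm of $\mathbf T_j$ on $L^q(v^s;\ell^2)$ is at most $C\nu_j$, by \eqref{eq:FS}. Complex interpolation with change of measure \cite{SW} shows that its norm on $L^p(v;\ell^2)$ is at most $C\nu_j2^{-(1-\vartheta)\varepsilon j}$. These numbers are summable. Since
$$(\varphi_\theta(D_k)f)_\theta=\sum_{j\geq0}\mathbf T_j\big((\varphi_{\theta'}(D_0)f)_{\theta'}\big),$$
the upper bound in \eqref{eq:LP} follows from \eqref{eq:LP0}.

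For $f,g\in L^2$ we have $\ip fg=\sum_\theta\ip{\varphi_\theta(D_k)f}{\varphi_\theta(D_k)g}$, hence $|\ip fg|\leq\int\mathfrak g_kf\,\mathfrak g_kg\,dx$. Apply H\"older's inequality and the upper bound in $L^{p'}(v^{1-p'})$, and take the supremum over $g$. This gives the lower bound.
\end{proof}

\section{A uniform bound for the Dunkl kernel}\label{sec:uniform}

De Jeu and R\"osler \cite{dJR} determined the behaviour of $\Psi_k$ at infinity away from the walls, and uniform bounds were recently studied by Langen \cite{Langen}. We need a bound which holds when both variables approach the walls in an arbitrary way, and we give a complete proof.

\begin{proposition}\label{prop:bounded}
For every $R$ and $k\geq0$, the function $\Psi_k$ is bounded on $\RN\times\RN$.
\end{proposition}

\begin{proof}
We use induction on the rank of $R$, the case $R=\emptyset$ being clear. By the tensor product structure we may assume that $R$ spans $\RN$. Since $\Psi_k(tx,\xi)=\Psi_k(x,t\xi)$ for $t>0$ and the unit sphere is compact, it suffices to bound $\Psi_k(x,\xi)$ for $x$ near a given unit vector $x_0$, uniformly in $\xi$.

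The root system $R^\circ=R\cap x_0^\perp$ has smaller rank. Mark by $\circ$ the objects on $\RN$ attached to $R^\circ$ and the restriction of $k$. By the induction hypothesis $\Psi^\circ$ is bounded. Let $B\subset B(0,2)$ be an open ball centred at $x_0$ whose closure meets no wall $\alpha^\perp$ with $\alpha\notin R^\circ$. It is invariant under $\sigma_\alpha$ for $\alpha\in R^\circ$, and $w_k$ is comparable to $w^\circ$ on $B$.

Put $u_\tau(x)=E_k(x,i\tau\xi)$ for $\tau\in G$, so that $u_\tau\circ\sigma_\alpha=u_{\sigma_\alpha\tau}$. For $\chi\in C_c^\infty(B)$ the equation $T_ju_\tau=i(\tau\xi)_ju_\tau$ yields
\begin{align*}
\big(T_j^\circ-i(\tau\xi)_j\big)(\chi u_\tau)={}&(\partial_j\chi)u_\tau+\sum_{\alpha\in R_+\cap R^\circ}k(\alpha)\alpha_j\frac{\chi-\chi\circ\sigma_\alpha}{\ip{\alpha}{x}}u_{\sigma_\alpha\tau}\\
&-\sum_{\alpha\in R_+\setminus R^\circ}k(\alpha)\alpha_j\frac{\chi}{\ip{\alpha}{x}}(u_\tau-u_{\sigma_\alpha\tau}).
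\end{align*}
The right-hand side is a finite sum of terms $\chi'u_{\tau'}$, where $\chi'\in C_c^\infty(B)$ does not depend on $\xi$. The transform $\cF^\circ$ turns the left-hand side into $i(\zeta-\tau\xi)_j\cF^\circ(\chi u_\tau)(\zeta)$, and $\|\zeta-\tau\xi\|\geq d(\zeta,\xi)$ for every $\tau$. Using this $N$ times, we find a finite set $X\subset C_c^\infty(B)$, independent of $\xi$, such that
\begin{equation}\label{eq:bessel}
(1+d(\zeta,\xi))^N|\cF^\circ(\chi u_{\rm id})(\zeta)|\leq C\sum_{\chi'\in X}\sum_{\tau\in G}|\cF^\circ(\chi'u_\tau)(\zeta)|.
\end{equation}
By the inversion formula,
$$w^\circ(x)^{1/2}\chi(x)u_{\rm id}(x)=\int\Psi^\circ(x,\zeta)\,\cF^\circ(\chi u_{\rm id})(\zeta)\,w^\circ(\zeta)^{1/2}\,d\zeta.$$
Note that $\int(1+d(\zeta,\xi))^{-2N}d\zeta\leq C$ uniformly in $\xi$. The Cauchy--Schwarz inequality, \eqref{eq:bessel}, and the Plancherel theorem for $\cF^\circ$ now give
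$$w_k(x)|\chi(x)E_k(x,i\xi)|^2\leq C\sum_{\tau\in G}\int_B|u_\tau|^2\,dw\leq C\int_{B(0,2)}|E_k(y,i\xi)|^2\,dw(y).$$
Choose $\chi=1$ near $x_0$, multiply by $w_k(\xi)$, and apply \eqref{eq:L2E}.
\end{proof}

\section{Estimates of kernels}\label{sec:kernels}

In this section we assume that
\begin{equation}\label{eq:alternative}
k=k'\qquad\text{or}\qquad \ip{\alpha}{\cdot}\in\cA\ \text{ for all }\alpha\in R.
\end{equation}
Let $\mathcal B_\theta(\Lambda,M)$ be the set of smooth functions $m$ supported in $Q_\theta(\Lambda)$ such that $|\partial_{\eta_1}\cdots\partial_{\eta_j}m|\leq1$ whenever $0\leq j\leq M$ and $|\eta_i|_\theta\leq1$. For instance, $\varphi_\theta\in C_M\mathcal B_\theta(2,M)$ for every $M$. The integral kernel of $\cU_k^{-1}m\,\cU_{k'}$ is
$$K_m(x,y)=\int m(\xi)\Psi_k(x,\xi)\overline{\Psi_{k'}(y,\xi)}\,d\xi.$$
For $k=k'$ and the Euclidean norm, estimates of the following form were obtained in \cite{DH23}. We borrow from there the idea of a recursion over the orbit.

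\begin{proposition}\label{prop:kernel}
For $\Lambda\geq2$ and an integer $M\geq1$ there is $C>0$ such that for all $\theta\in\Theta$ and $m\in\mathcal B_\theta(\Lambda,M)$,
\begin{equation}\label{eq:kernel}
|K_m(x,y)|\leq C|B_\theta|^{-1}(1+\|x-y\|_\theta)^{-1}(1+d_\theta(x,y))^{-M+1}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\|x-y\|_\theta\geq d_\theta(x,y)$, the estimate \eqref{eq:kernel} implies
\begin{equation}\label{eq:kernelweak}
|K_m(x,y)|\leq C|B_\theta|^{-1}(1+d_\theta(x,y))^{-M},\qquad m\in\mathcal B_\theta(\Lambda,M).
\end{equation}
For $M=0$, \eqref{eq:kernelweak} follows from Proposition~\ref{prop:bounded} and \eqref{eq:volume}. So it is enough to deduce \eqref{eq:kernel} from \eqref{eq:kernelweak} with $M-1$ in place of $M$, assumed for all $\Lambda$.

Choose $\eta$ with $|\eta|_\theta\leq1$ and $\ip{\eta}{x-y}=\|x-y\|_\theta$. The integrand defining $K_m$ is a smooth compactly supported function multiplied by $(w_kw_{k'})^{1/2}$. It belongs to $W^{1,1}(\RN)$, so its derivative in the direction $\eta$ has integral zero. By \eqref{eq:system},
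\begin{equation}\label{eq:recursion}
-i\|x-y\|_\theta K_m(x,y)=K_{\partial_\eta m}(x,y)+\sum_{\alpha\in R_+}I_\alpha,
\end{equation}
where
$$I_\alpha=k(\alpha)K_{m_\alpha}(\sigma_\alpha x,y)+k'(\alpha)K_{m_\alpha}(x,\sigma_\alpha y),\qquad m_\alpha(\xi)=\frac{\ip{\alpha}{\eta}}{\ip{\alpha}{\xi}}m(\xi).$$
Roots with $k(\alpha)=k'(\alpha)=0$ are omitted. For the other roots the integrals converge absolutely. The induction hypothesis applies to $K_m$ and $K_{\partial_\eta m}$, so it remains to show that
\begin{equation}\label{eq:Ialpha}
|I_\alpha|\leq C|B_\theta|^{-1}(1+d_\theta(x,y))^{-M+1}.
\end{equation}

{\bf Case 1:} $|\ip{\alpha}{\xi}|\geq\|\alpha\|_\theta/(2\Lambda)$ for all $\xi\in Q_\theta(\Lambda)$. Since $|\ip{\alpha}{\eta'}|\leq\|\alpha\|_\theta$ whenever $|\eta'|_\theta\leq1$, the Leibniz rule gives $m_\alpha\in C\mathcal B_\theta(\Lambda,M-1)$. As $d_\theta$ is $G$-invariant in each variable, \eqref{eq:Ialpha} follows.

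{\bf Case 2:} $|\ip{\alpha}{\xi_1}|<\|\alpha\|_\theta/(2\Lambda)$ for some $\xi_1\in Q_\theta(\Lambda)$. Then there is $\xi_0\in\alpha^\perp$ with $|\xi_0-\xi_1|_\theta<1/(2\Lambda)$, and so $\xi_0\in Q_\theta(2\Lambda)$. In particular $\ip{\alpha}{\cdot}\notin\cA$, and $k=k'$ by \eqref{eq:alternative}. The functions $\ell$ and $\ell\circ\sigma_\alpha$ agree at $\xi_0$. Hence
$$(2\Lambda)^{-2}\leq\theta_{\ell\circ\sigma_\alpha}/\theta_\ell\leq(2\Lambda)^2,\qquad\ell\in\cA.$$
It follows that
\begin{equation}\label{eq:symmetric}
|\sigma_\alpha\eta'|_\theta\leq4\Lambda^2|\eta'|_\theta\ \text{ for all }\eta',\qquad\sigma_\alpha Q_\theta(\Lambda)\subset Q_\theta(4\Lambda^3).
\end{equation}
Substituting $\xi\mapsto\sigma_\alpha\xi$ in the second term of $I_\alpha$, we get $I_\alpha=k(\alpha)K_{\widetilde m}(\sigma_\alpha x,y)$, where
$$\widetilde m(\xi)=\ip{\alpha}{\eta}\frac{m(\xi)-m(\sigma_\alpha\xi)}{\ip{\alpha}{\xi}}=\int_0^1(\partial_{\eta-\sigma_\alpha\eta}m)\big((1-s)\xi+s\sigma_\alpha\xi\big)\,ds.$$
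In view of \eqref{eq:symmetric}, the first formula locates the support of $\widetilde m$ and the second bounds its derivatives. Thus $\widetilde m\in C\mathcal B_\theta(4\Lambda^3,M-1)$, which gives \eqref{eq:Ialpha}.
\end{proof}

Combining \eqref{eq:kernelweak} and \eqref{eq:domination} we obtain the following.

\begin{corollary}\label{coro:max}
If $m\in\mathcal B_\theta(\Lambda,N+1)$ and $f\in L^2$, then $|\cU_k^{-1}m\,\cU_{k'}f|\leq C_\Lambda\cM f$. In particular, \eqref{eq:hyp1} holds for every arrangement and every $k\geq0$.
\end{corollary}

\section{\texorpdfstring{$L^2$}{L2}-bounds for products of frequency cut-offs}\label{sec:L2}

In this section $\cA$, $k$, and $k'$ are arbitrary. By \eqref{eq:D}, the operators $\ip{n}{D_k}$ and $\ip{n}{D_{k'}}$ differ little far from the walls transversal to $n$. The first lemma shows that a function with spectrum in a thin slab normal to $n$ cannot concentrate near those walls. It is here that the factor $(1+\|x-y\|_\theta)^{-1}$ in \eqref{eq:kernel} is needed.

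\begin{lemma}\label{lem:wall}
Let $\ell\in\cA$ and $\alpha\in R$ satisfy $\ip{\alpha}{\nabla\ell}\neq0$, and put $Z_r=\{x:|\ip{\alpha}{x}|\leq r\}$. Then for all $\theta\in\Theta$ and $r>0$,
$$\|\one_{Z_r}\varphi_\theta(D_k)\|_{L^2\to L^2}\leq C(r|\theta_\ell|)^{1/(2N)}.$$
\end{lemma}

\begin{proof}
We may assume that $s=r|\theta_\ell|\leq1$. The kernel $K$ of $\varphi_\theta(D_k)$ satisfies \eqref{eq:kernel} with $M=N+2$. So $\sup_x\int|K(x,y)|\,dy\leq C$, and by Schur's test it suffices to prove that
\begin{equation}\label{eq:schur}
\int_{Z_r}|K(x,y)|\,dx\leq Cs^{1/N},\qquad y\in\RN.
\end{equation}
Let $L=s^{-1/N}$. By \eqref{eq:kernel}, the region $\|x-y\|_\theta>L$ contributes at most $C/L$. Put $Y=Z_r\cap(y+LB_\theta)$ and $z=3r\nabla\ell/|\ip{\alpha}{\nabla\ell}|$. Since $\|\nabla\ell\|_\theta\leq|\theta_\ell|$, we have $\|z\|_\theta\leq C_1s$. The sets $Y+jz$, for integers $0\leq j\leq L/(C_1s)$, are disjoint and lie in $y+2LB_\theta$. Therefore $|Y|\leq CsL^{N-1}|B_\theta|$, and $Y$ contributes at most $CsL^{N-1}=Cs^{1/N}$. This proves \eqref{eq:schur}.
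\end{proof}

\begin{proposition}\label{prop:orth}
For all $\theta,\theta'\in\Theta$,
$$\|\varphi_{\theta'}(D_{k'})\varphi_\theta(D_k)\|_{L^2\to L^2}\leq C2^{-\rho(\theta,\theta')/(4N)}.$$
\end{proposition}

\begin{proof}
Let $\ell\in\cA$ realize the maximum in the definition of $\rho(\theta,\theta')$. Put $n=\nabla\ell$, $a=|\theta_\ell|$, $a'=|\theta_\ell'|$, and $r=(aa')^{-1/2}$. Passing to the adjoint if necessary, we may assume that $a\leq a'$. For unit vectors $f,f'\in L^2$ set
$$F=\varphi_\theta(D_k)f,\qquad F'=(\varphi_{\theta'}/\ell)(D_{k'})f'.$$
We have to estimate $\ip{F}{\ell(D_{k'})F'}$. By the Plancherel theorem,
$$\|F\|_2\leq1,\quad\|\ell(D_k)F\|_2\leq2a,\quad\|F'\|_2\leq2/a',\quad\|\ell(D_{k'})F'\|_2\leq1.$$

Let $\chi_0:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $[-1/2,1/2]$ and to $1$ outside $[-1,1]$. Put $\chi(x)=\prod_\alpha\chi_0(\ip{\alpha}{x}/r)$, where $\alpha$ runs over the positive roots not orthogonal to $n$. Lemma~\ref{lem:wall} gives
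\begin{equation}\label{eq:near}
|\ip{(1-\chi)F}{\ell(D_{k'})F'}|\leq C(ra)^{1/(2N)}=C(a/a')^{1/(4N)}.
\end{equation}
We have $|\partial_n\chi|\leq C/r$, and on the support of $\chi$ the coefficients $\ip{\alpha}{n}/\ip{\alpha}{x}$ in \eqref{eq:D} are bounded by $C/r$. The function $\chi F\overline{F'}$ is smooth on almost every line parallel to $n$, and both it and its derivative along $n$ are integrable on $\RN$. So this derivative has integral zero, and \eqref{eq:D} yields
$$\big|\ip{\chi F}{\ell(D_{k'})F'}-\ip{\chi\,\ell(D_k)F}{F'}\big|\leq Cr^{-1}\|F\|_2\|F'\|_2.$$
Consequently
$$|\ip{\chi F}{\ell(D_{k'})F'}|\leq C\frac{a+r^{-1}}{a'}\leq C(a/a')^{1/2}.$$
Together with \eqref{eq:near} this proves the proposition, because $a/a'=2^{-\rho(\theta,\theta')}$.
\end{proof}

\section{Proofs of Theorems \ref{teo:trans}, \ref{teo:marc}, \ref{teo:poly}, and Corollary \ref{coro:wave}}

Corollary~\ref{coro:max} and Proposition~\ref{prop:orth} verify the assumptions of Proposition~\ref{prop:criterion}. Hence \eqref{eq:LP} holds for every arrangement and every multiplicity.

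\subsection{Theorems \ref{teo:trans} and \ref{teo:marc}}
Assume \eqref{eq:alternative}, let $v\in A_p(\cA)$, and let $m$ satisfy \eqref{eq:marc}. Take $\widetilde\varphi\in C_c^\infty((1/4,4))$ equal to $1$ on $[1/2,2]$, and form $\widetilde\varphi_\theta$ in the same way as $\varphi_\theta$. For $\xi\in Q_\theta(4)$ we have $|\eta|_\xi\leq4|\eta|_\theta$, so $m\widetilde\varphi_\theta\in C\mathcal B_\theta(4,N+1)$. By Corollary~\ref{coro:max},
$$|\varphi_\theta(D_k)\,\cU_k^{-1}m\,\cU_{k'}f|=|\cU_k^{-1}(m\widetilde\varphi_\theta)\,\cU_{k'}\varphi_\theta(D_{k'})f|\leq C\cM(\varphi_\theta(D_{k'})f).$$
Applying in turn the lower bound in \eqref{eq:LP}, then \eqref{eq:FS}, and then the upper bound, we obtain
$$\|\cU_k^{-1}m\,\cU_{k'}f\|_{L^p(v)}\leq C\|\mathfrak g_{k'}f\|_{L^p(v)}\leq C\|f\|_{L^p(v)}.$$
With $k=k'$ this is Theorem~\ref{teo:marc}.

In Theorem~\ref{teo:trans} the operator $\cT_{k,k'}$ acts only in the variables of the span of $R$. By Fubini's theorem we may therefore assume that $R$ spans $\RN$. Now take $\cA=\{\ip{\alpha}{\cdot}:\alpha\in R\}$ and $m=1$, and note that $\cT_{k,k'}^{-1}=\cT_{k',k}$.

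\subsection{Theorem \ref{teo:poly}(a)}
Write $P=\{\xi:\ip{n_i}{\xi}\leq1\text{ for all }i\}$, with one vector $n_i$ for each facet, and let $v=w_k^{1-p/2}$.

Assume \eqref{eq:range}. The functions $\ip{\sigma n_i}{\cdot}-1$, $\sigma\in G$, form an arrangement $\cA$, and $\one_P$ is locally constant off its hyperplanes. Since $\gamma(\sigma n_i)=\gamma(n_i)$, Lemma~\ref{lem:weight} gives $v\in A_p(\cA)$. By Theorem~\ref{teo:marc}, $S_1$ is bounded on $L^p(dw)$. By scaling, all $S_t$ have the same norm. The functions with $\cF_kf\in C_c^\infty$ are dense in $L^p(dw)$, and for them $S_tf=f$ when $t$ is large. The convergence follows.

Conversely, assume that $S_1$ is bounded. Then the operators $\one_{tP}(D_k)$ are uniformly bounded on $L^p(v)$. We pass to high frequencies, in the spirit of \cite{KST}. Fix $n=n_i$. The corresponding facet lies in no wall, so its relative interior contains a point $\xi_0\in\Rreg$. By \cite{dJR}, as $t\to\infty$ the functions $e^{-it\ip{x}{\xi}}\Psi_k(x,t\xi)$ converge locally uniformly on $\Rreg\times\Rreg$ to a locally constant function. Denote its value at $(x,\xi_0)$ by $(2\pi)^{-N/2}\omega(x)$. For $f\in C_c^\infty(\Rreg)$ put $f^t(x)=e^{it\ip{x}{\xi_0}}f(x)$. Then
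\begin{equation}\label{eq:limit}
\cU_kf^t(t\xi_0+\zeta)\longrightarrow\cU_0(\overline\omega f)(\zeta)
\end{equation}
locally uniformly in $\zeta$. By \eqref{eq:D}, the integrals $\int\|\zeta\|^2|\cU_kf^t(t\xi_0+\zeta)|^2d\zeta$ are bounded in $t$. So \eqref{eq:limit} holds in $L^2$ as well, and comparing norms gives $|\omega|=1$. Moreover, $\one_{tP}(t\xi_0+\zeta)\to\one_{\{\ip{n}{\zeta}<0\}}$ almost everywhere. Testing $\one_{tP}(D_k)$ on $(\omega f)^t$ and $(\omega g)^t$, we conclude that
\begin{equation}\label{eq:halfspace}
|\ip{\one_{\{\ip{n}{\cdot}<0\}}(D_0)f}{g}|\leq C\|fv^{1/p}\|_p\,\|gv^{-1/p}\|_{p'},\qquad f,g\in C_c^\infty(\Rreg).
\end{equation}

The operator in \eqref{eq:halfspace} is a linear combination of the identity and the Hilbert transform in the direction $n$. Let $a,b\in C_c^\infty((0,\infty))$ have disjoint supports. Fix a nonzero $\psi\in C_c^\infty(n^\perp)$ whose support avoids the walls of the roots orthogonal to $n$. For small $\delta>0$ the functions
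$$f(y+sn)=\psi(y/\delta)a(s),\qquad g(y+sn)=\psi(y/\delta)b(s),\qquad y\in n^\perp,$$
are supported in $\Rreg$. On their supports $v$ is comparable to a power of $\delta$ times $s^\mu$, where $\mu=(2-p)\gamma(n)$. The constants of comparison do not depend on $a$ and $b$ once $\delta$ is small enough. All powers of $\delta$ cancel in \eqref{eq:halfspace}, which becomes
$$\Big|\iint\frac{a(s)\overline{b(s')}}{s'-s}\,ds\,ds'\Big|\leq C\|as^{\mu/p}\|_p\,\|bs^{-\mu/p}\|_{p'}.$$
Fix a nonzero $a\geq0$ supported in $(1,2)$, and let $b\geq0$ vary among functions supported in $(3,\infty)$. We get $\int_3^\infty s^{\mu-p}ds<\infty$, that is, $\mu<p-1$. Exchanging the roles of $a$ and $b$ gives $\mu>-1$. Since the facet was arbitrary, this is \eqref{eq:range}.

\subsection{Theorem \ref{teo:poly}(b)}
By Lemma~\ref{lem:weight}, the weight $v=w_k^{1-p/2}$ now belongs to $A_p(n)$ for every $n\neq0$. Theorem~\ref{teo:trans} does not by itself transfer maximal inequalities, so we supplement it with a local expansion of the kernel.

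\begin{lemma}\label{lem:expansion}
Let $\chi\in C_c^\infty(\Rreg)$. There are functions $b_{\sigma,u}$, where $\sigma\in G$ and $u\in\RN$, such that
\begin{equation}\label{eq:expansion}
\chi(x)\Psi_k(x,\xi)=(2\pi)^{-N}\sum_{\sigma\in G}\int e^{i\ip{x}{\sigma\xi+u}}b_{\sigma,u}(\xi)\,du
\end{equation}
and $\|b_{\sigma,u}\|_\infty+\|b_{\sigma,u}(D_0)\|_{L^p(v)\to L^p(v)}\leq C(1+\|u\|)^{-N-1}$.
\end{lemma}

\begin{proof}
For $\tau\in G$ put $z_\tau=\zeta-\tau\xi$, $[z_\tau]=(1+\|z_\tau\|^2)^{1/2}$, and
$$J_\tau^\chi(\zeta,\xi)=\int\chi(x)\Psi_k(x,\tau\xi)e^{-i\ip{x}{\zeta}}\,dx.$$
Integration by parts and \eqref{eq:system}, in the variable $x$, give
\begin{equation}\label{eq:Jx}
i(z_\tau)_jJ_\tau^\chi=J_\tau^{\partial_j\chi}+\sum_{\alpha\in R_+}k(\alpha)\alpha_jJ_{\sigma_\alpha\tau}^{\chi/\ip{\alpha}{\cdot}}.
\end{equation}
Iterating this and using Proposition~\ref{prop:bounded}, we get
\begin{equation}\label{eq:Jdecay}
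|J_\tau^\chi(\zeta,\xi)|\leq C_\chi(1+d(\zeta,\xi))^{-N-1}.
\end{equation}
The functions $\kappa_\sigma=[z_\sigma]^{-N-1}/\sum_\tau[z_\tau]^{-N-1}$ add up to one. Define
$$b_{\sigma,u}(\xi)=(\kappa_\sigma J_{\rm id}^\chi)(\sigma\xi+u,\xi).$$
Then \eqref{eq:expansion} is the Fourier inversion formula.

Fix $\sigma$ and $u$, and regard everything as a function of $\xi$ by putting $\zeta=\sigma\xi+u$. Thus $z_\tau=u+(\sigma-\tau)\xi$. Let $\cA$ consist of the functions $\xi_j$, the functions $\ip{\alpha}{\xi}$, and the non-constant coordinates of all $z_\tau$. This is an arrangement for the empty root system. Its cardinality is bounded and its gradients lie in a fixed finite set. Fix a point $\xi$ off its hyperplanes, and consider only directions $\eta$ with $|\eta|_\xi\leq1$. At this point,
\begin{equation}\label{eq:directions}
\|(\sigma-\tau)\eta\|\leq\|z_\tau\|,\qquad|\ip{\alpha}{\eta}|\leq|\ip{\alpha}{\xi}|.
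\end{equation}
By \eqref{eq:system},
$$\partial_\eta J_\tau^\chi=i\sum_j((\tau-\sigma)\eta)_jJ_\tau^{x_j\chi}+\sum_{\alpha\in R_+}k(\alpha)\frac{\ip{\alpha}{\eta}}{\ip{\alpha}{\xi}}J_{\tau\sigma_\alpha}^\chi.$$
Multiply the first sum by $1=[z_\tau]^{-2}(1+\sum_l(z_\tau)_l^2)$ and use \eqref{eq:Jx}. This expresses $\partial_\eta J_\tau^\chi$ as a finite linear combination of functions $J_{\tau'}^{\chi'}$, with $\chi'$ independent of $u$ and $\eta$, each multiplied by one of
$$\frac{((\tau-\sigma)\eta)_j}{[z_\tau]^2},\qquad\frac{((\tau-\sigma)\eta)_j(z_\tau)_l}{[z_\tau]^2},\qquad\frac{\ip{\alpha}{\eta}}{\ip{\alpha}{\xi}}.$$
By \eqref{eq:directions}, these coefficients and their derivatives of any fixed order, in the directions considered, are uniformly bounded at $\xi$. By induction, all such derivatives of $J_{\rm id}^\chi$ satisfy \eqref{eq:Jdecay}. Again by \eqref{eq:directions}, such derivatives of $\kappa_\sigma$ are bounded by
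$$C\kappa_\sigma\leq C(1+\|u\|)^{-N-1}(1+d(\zeta,\xi))^{N+1}.$$
Hence $C^{-1}(1+\|u\|)^{N+1}b_{\sigma,u}$ satisfies \eqref{eq:marc}. Theorem~\ref{teo:marc} for the empty root system completes the proof.
\end{proof}

The Euclidean maximal operator $\mathcal Cf=\sup_t|\one_{tP}(D_0)f|$ is bounded on $L^p(v)$, by the argument of Fefferman \cite{Fefferman}. Indeed, if $\Gamma_i$ is the cone over the $i$th facet, then $\one_{tP}=\sum_i\one_{\{\ip{n_i}{\cdot}\leq t\}}\one_{\Gamma_i}$ almost everywhere. Each $\Gamma_i$ is a finite intersection of half-spaces, so (W3) and (W4) apply.

Let $f\in L^2\cap L^p(v)$ and $f_0=\cT_{0,k}f$, so that $\cU_0f_0=\cU_kf$. By \eqref{eq:expansion},
$$|\chi(x)|\sup_{t>0}|\one_{tP}(D_k)f(x)|\leq C\sum_{\sigma\in G}\int\mathcal C\big(b_{\sigma,u}(D_0)f_0\big)(\sigma^{-1}x)\,du.$$
Minkowski's inequality, Lemma~\ref{lem:expansion}, and Theorem~\ref{teo:trans} bound the norm of the right-hand side in $L^p(v)$ by $C\|f\|_{L^p(v)}$. Equivalently,
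\begin{equation}\label{eq:maximal}
\Big\|\chi\sup_{t>0}|S_tf|\Big\|_{L^p(dw)}\leq C_\chi\|f\|_{L^p(dw)},\qquad f\in L^2(dw)\cap L^p(dw).
\end{equation}

To extend this to $L^p(dw)$, write $S_t=(\cF_k^{-1}\psi\,\cF_k)S_t$, where $\psi\in C_c^\infty$ equals $1$ on $tP$. The first factor has a continuous kernel with respect to $dw$, and by \cite[Proposition 5.1]{DH22} this kernel is $O((1+d(x,y))^{-M})$ for every $M$. Together with part (a), this shows that $S_tf$ is continuous for $f\in L^p(dw)$, and that $S_tf_j\to S_tf$ pointwise whenever $f_j\to f$ in $L^p(dw)$. By Fatou's lemma \eqref{eq:maximal} holds for all $f\in L^p(dw)$. Since $S_tf=f$ for large $t$ on a dense subspace, we get $S_tf\to f$ almost everywhere on $\{\chi\neq0\}$. Countably many such sets cover $\Rreg$, which proves (b).

\subsection{Corollary \ref{coro:wave}}
For $t>0$ let $M_tf(x)=e^{i\|x\|^2/(4t)}f(x)$ and $\delta_tf(x)=(2t)^{-N/2}f(x/(2t))$. Continuing \eqref{eq:heat} analytically to imaginary time gives
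$$e^{-itH_k}=e^{-i\pi(N+2\gamma)/4}M_t\,\delta_t\,\cU_k\,M_t.$$
Comparing this with the same formula for $k=0$, we obtain
$$e^{itH_k}e^{-itH_0}=e^{i\pi\gamma/2}M_t^{-1}\cT_{k,0}M_t.$$
The operators $M_t^{\pm1}$ are isometries of $L^p(v)$ and tend strongly to the identity as $t\to\infty$. So the assertions for positive times follow from Theorem~\ref{teo:trans}. Those for negative times follow by complex conjugation, which commutes with $H_k$, $H_0$, and $\cT_{k,0}$. \qed

\end{document}
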